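\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}
\newcommand{\Cl}[1]{\mathcal{#1}}
\newcommand{\vst}[1]{\mathsf{#1}}
\newcommand{\fC}{\mathfrak{C}}
\newcommand{\Rec}{\operatorname{Rec}}
\newcommand{\St}{\operatorname{St}}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lemma}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Remark}[Thm]{Remark}

\begin{document}

\title[The Eilenberg correspondence for Stone recognition]
{A direct proof of the Eilenberg correspondence for Stone recognition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Almeida and Kl\'ima established an Eilenberg correspondence between
  varieties of languages in topological algebras and varieties of
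  homomorphisms into ordered Stone topological algebras. We give a
  short proof of their theorem, for arbitrary topological signatures
  and arbitrary categories of topological algebras. The syntactic
  algebra of a lattice of languages is built directly inside a power
  of the two-element chain, and only elementary facts about
  compactness and density are used. We also observe that the
  accompanying Birkhoff-type theorem needs a correction:
  pseudo-inequalities define exactly the prevarieties, which need not
  be varieties.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

The classification of regular languages by algebraic means rests on
Eilenberg's theorem \cite{Eilenberg}, which matches varieties of
languages with pseudovarieties of finite semigroups, and on
Reiterman's equational description of pseudovarieties
\cite{Reiterman}. Ordering the semigroups allows one to give up
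closure under complement \cite{Pin}. Classifying the recognizing
homomorphisms, or \emph{stamps}, allows one to restrict closure under
preimages to a chosen category \cite{Straubing,PinStraubing}. Duality
explains much of this theory \cite{GGP,Gehrke,AMMU} and leads to
abstract correspondences that also cover infinite algebras
\cite{Salamanca}.

To reach non-regular languages by topological means one has to leave
topological semigroups, since those on Stone spaces are profinite
\cite{Numakura}. Steinberg \cite{Steinberg} used compact automata for
this purpose. Almeida and Kl\'ima \cite{AK25} work with ordered Stone
topological algebras of any topological signature, and their main
result \cite[Theorems~5.8 and~5.11]{AK25} is an Eilenberg
correspondence in that setting. Its proof, the only one known to us,
starts from their characterization of the Boolean algebras whose dual
spaces are topological algebras \cite[Theorem~6.11]{AK24}. It relates
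that characterization to linear transformations through decompositions
into boxes, studies quasi-orders on the largest Stone completion,
expresses syntactic stamps as products of those of single languages,
and finally identifies the closed elements of a Galois connection.

We show that these steps can be bypassed. A lattice $\Cl L$ of
languages in an algebra $T$ gives a mapping $T\to\{0,1\}^{\Cl L}$. If
$\Cl L$ is closed under preimages by linear transformations, then each
such transformation acts on the image by a substitution of
coordinates. This suffices to carry the operations over to the closure
of the image from any Stone topological algebra that recognizes the
members of~$\Cl L$. The correspondence follows from this construction
and one factorization criterion. No result of \cite{AK24,AK25} and no
duality theorem enters the proof.

The tools themselves have a history. Mapping a recognizer into a power
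of $\{0,1\}$ is how Steinberg proves the minimality of his compact
automaton \cite[Theorem~2.2]{Steinberg}, and our argument may be read
as an extension of his to ordered algebras with operations of any
arity. The description of clopen upsets by compactness is standard in
Priestley's theory \cite{Priestley} and also appears in
\cite[Proposition~4.2]{AK25}. Our use of a dense set of parameters
takes the place of \cite[Lemma~2.6]{AK25}. For quotients of compact
algebras over topological signatures, compare \cite[Lemma~4.3]{SZ}.
Treating one domain $T$ at a time is the idea behind the local
Eilenberg theorems of \cite{GGP,AMMU}.

After the definitions in Section~\ref{sec:stamps}, we prove the
criterion and carry out the construction in
Section~\ref{sec:syntactic}. The correspondence is deduced in
Section~\ref{sec:Eilenberg}, where we also check that it is the same
as that of~\cite{AK25}. Section~\ref{sec:Birkhoff} is a complement on
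pseudo-inequalities and is not needed for the correspondence.

\section{Stamps and admissible languages}
\label{sec:stamps}

We fix a \emph{topological signature}, that is, a sequence of
arbitrary topological spaces $\Omega_n$ ($n\ge0$) of $n$-ary operation
symbols. A \emph{topological algebra} is a nonempty space $T$ with
continuous evaluation mappings $\Omega_n\times T^n\to T$, written
$(o,t_1,\ldots,t_n)\mapsto o_T(t_1,\ldots,t_n)$. Its subsets are
called \emph{languages}.

An \emph{ordered Stone topological algebra} is a compact Hausdorff
zero-dimensional topological algebra with a closed partial order that
is preserved by all operations. It is a \emph{Priestley algebra} if,
whenever $s\not\le t$, some clopen upset contains $s$ but not~$t$. A
\emph{morphism} of ordered Stone topological algebras is an
order-preserving continuous homomorphism.

A \emph{stamp over $T$} is a continuous homomorphism $\varphi:T\to S$
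with dense image into an ordered Stone topological algebra. It is a
\emph{Priestley stamp} if $S$ is a Priestley algebra. By density, a
clopen subset of $S$ is determined by its preimage in~$T$. The stamps
$\alpha\circ\varphi$, with $\alpha$ an onto morphism, are the
\emph{homomorphic images} of~$\varphi$.

Let $\psi:T\to S'$ be any continuous homomorphism into an ordered
Stone topological algebra. It \emph{induces} a stamp
$T\to\overline{\psi(T)}$. In particular, the \emph{product} of a
possibly empty family of stamps $\varphi_i:T\to S_i$ is the stamp
induced by $t\mapsto(\varphi_i(t))_i\in\prod_iS_i$. We say that $\psi$
\emph{factors through} a stamp $\varphi:T\to S$ if
$\psi=\alpha\circ\varphi$ for some morphism $\alpha:S\to S'$. In that
case $\alpha(S)=\overline{\psi(T)}$ by compactness, so the stamp
induced by $\psi$ is a homomorphic image of~$\varphi$.

The languages \emph{recognized} by $\psi$ are the members of
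\[
  \Rec(\psi)=\{\psi^{-1}(K): K\text{ is a clopen upset of }S'\}.
\]
They are also recognized by the stamp induced by $\psi$ and by every
stamp through which $\psi$ factors. Thus a product recognizes all
languages recognized by its factors. A language is \emph{admissible}
if some stamp recognizes it.

A \emph{lattice of languages} in $T$ is a set of languages that
contains $\emptyset$ and $T$ and is closed under binary union and
intersection. The monoid $M(T)$ of \emph{linear transformations}
consists of the mappings $t\mapsto w_T(t,t_2,\ldots,t_n)$, where
$t_2,\ldots,t_n\in T$ and $w$ is a term with a single occurrence of
its first variable. A set $\Cl L$ of languages is \emph{M-closed} if
$f^{-1}(L)\in\Cl L$ for all $L\in\Cl L$ and $f\in M(T)$.

\begin{Lemma}
  \label{l:Rec}
  For every stamp $\varphi:T\to S$, the set $\Rec(\varphi)$ is an
  M-closed lattice of admissible languages.
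\end{Lemma}

\begin{proof}
  Only M-closure needs an argument. For
  $f(t)=w_T(t,t_2,\ldots,t_n)$, put
  $g(s)=w_S(s,\varphi(t_2),\ldots,\varphi(t_n))$. Then $g$ is
  continuous and order-preserving, and $\varphi\circ f=g\circ\varphi$.
  So, if $K$ is a clopen upset, then so is $g^{-1}(K)$, and
  $f^{-1}(\varphi^{-1}(K))=\varphi^{-1}(g^{-1}(K))$.
\end{proof}

\section{The syntactic Priestley algebra of a lattice}
\label{sec:syntactic}

For a set $I$, we give $2^I=\{0,1\}^I$ the product topology and the
componentwise order. The characteristic function of a set $K$ is
denoted~$\chi_K$. We begin with the factorization criterion.

\begin{Prop}
  \label{p:factor}
  Let $\varphi:T\to S$ be a stamp and $\psi:T\to P$ a continuous
  homomorphism into a Priestley algebra. If
  $\Rec(\psi)\subseteq\Rec(\varphi)$, then $\psi$ factors
  through~$\varphi$.
\end{Prop}

\begin{proof}
  Let $I$ be the set of clopen upsets of~$P$. Since $P$ is a Priestley
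  algebra, the continuous mapping $j=(\chi_K)_{K\in I}:P\to2^I$ is an
  order embedding, and hence a homeomorphism onto a closed subset. For
  each $K\in I$, take a clopen upset $K'$ of $S$ with
  $\varphi^{-1}(K')=\psi^{-1}(K)$. Then
  $\pi=(\chi_{K'})_{K\in I}:S\to2^I$ is continuous and
  order-preserving, and $\pi\circ\varphi=j\circ\psi$. By density,
  $\pi(S)\subseteq j(P)$. So $\alpha=j^{-1}\circ\pi$ is a continuous
  order-preserving mapping with $\alpha\circ\varphi=\psi$. It is a
  homomorphism because, for $o\in\Omega_n$, the continuous mappings
  $\alpha\circ o_S$ and $o_P\circ\alpha^n$ agree on the dense subset
  $\varphi(T)^n$ of~$S^n$.
\end{proof}

Given a set $\Cl L$ of languages in $T$, let
$\eta_{\Cl L}=(\chi_L)_{L\in\Cl L}:T\to2^{\Cl L}$ and let $\St(\Cl L)$
be the closure of its image, with the induced topology and order. The
next result is the converse of Lemma~\ref{l:Rec}.

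\begin{Prop}
  \label{p:syntactic}
  Let $\Cl L$ be an M-closed lattice of admissible languages in~$T$.
  Then $X=\St(\Cl L)$ has a unique algebra structure for which
  $\eta_{\Cl L}:T\to X$ is a Priestley stamp, and
  $\Rec(\eta_{\Cl L})=\Cl L$.
\end{Prop}

\begin{proof}
  Uniqueness follows from density. For each $L\in\Cl L$ choose a stamp
  recognizing $L$, and let $\varphi:T\to S$ be the product of these
  stamps. Each $L\in\Cl L$ is then $\varphi^{-1}(K_L)$ for a clopen
  set $K_L\subseteq S$. The mapping
  $\pi=(\chi_{K_L})_{L\in\Cl L}:S\to2^{\Cl L}$ is continuous and
  $\pi\circ\varphi=\eta_{\Cl L}$, so $\pi(S)=X$.

  \smallskip
  \emph{The operations.} Let
  $g(z)=o_S(a_1,\ldots,a_{i-1},z,a_{i+1},\ldots,a_n)$, where
  $o\in\Omega_n$ and the $a_k$ belong to~$S$. We claim that, for
  $s,s'\in S$,
  \begin{equation}
    \label{eq:stable}
    \pi(s)\le\pi(s')\implies\pi(g(s))\le\pi(g(s')).
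  \end{equation}
  For fixed $s$ and $s'$, the conclusion is a closed condition on the
  tuple of parameters~$a_k$. We may therefore assume that they all lie
  in $\varphi(T)$, so that $g\circ\varphi=\varphi\circ f$ for some
  $f\in M(T)$. For $L\in\Cl L$, the clopen sets $g^{-1}(K_L)$ and
  $K_{f^{-1}(L)}$ both have preimage $f^{-1}(L)$ in $T$, so they are
  equal. In other words,
  \[
    \pi(g(z))_L=\pi(z)_{f^{-1}(L)}\qquad(z\in S,\ L\in\Cl L),
  \]
  which gives~\eqref{eq:stable}. Applying \eqref{eq:stable} to one
  argument at a time, we see that
  \[
    o_X\bigl(\pi(s_1),\ldots,\pi(s_n)\bigr)
    =\pi\bigl(o_S(s_1,\ldots,s_n)\bigr)
  \]
  defines an order-preserving operation on~$X$. For these operations
  $\pi$ is a homomorphism, and hence so is~$\eta_{\Cl L}$.

  \smallskip
  \emph{Continuity.} The preimage of a closed set $F\subseteq X$ under
  the evaluation mapping $\Omega_n\times X^n\to X$ is the projection
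  of the closed set
  \[
    \{(o,\bar x,\bar s)\in\Omega_n\times X^n\times S^n:
    \pi^n(\bar s)=\bar x,\ \pi(o_S(\bar s))\in F\}.
  \]
  It is closed, since a projection along a compact factor is a closed
  mapping. Thus $X$ is an ordered Stone topological algebra.

  \smallskip
  \emph{Recognition.} The sets $U_L=\{x\in X:x_L=1\}$ are clopen
  upsets and determine the order, so $X$ is a Priestley algebra. As
  $\eta_{\Cl L}^{-1}(U_L)=L$, we have
  $\Cl L\subseteq\Rec(\eta_{\Cl L})$. Conversely, let $K$ be a clopen
  upset of~$X$. For $x\in K$, the intersection of the sets $U_L$
  containing $x$ is $\{y\in X:y\ge x\}$, which lies in~$K$. Since
  $X\setminus K$ is compact, finitely many of these sets already have
  their intersection in~$K$. Since $K$ is compact, it is a finite
  union of such finite intersections. Hence
  $\eta_{\Cl L}^{-1}(K)\in\Cl L$.
\end{proof}

\section{The Eilenberg correspondence}
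\label{sec:Eilenberg}

Let $\fC$ be any subcategory of the category of topological algebras
and continuous homomorphisms. The following notions are those
of~\cite{AK25}.

A \emph{$\fC$-variety of languages} $\Cl V$ assigns to each object $T$
of $\fC$ an M-closed lattice $\Cl V(T)$ of admissible languages in
$T$, in such a way that $\psi^{-1}(L)\in\Cl V(T)$ whenever
$\psi\in\fC(T,U)$ and $L\in\Cl V(U)$.

A \emph{$\fC$-prevariety of stamps} is a class $\vst V$ of stamps over
objects of $\fC$ with the following closure properties:
\begin{itemize}
\item[($H$)] homomorphic images of members of $\vst V$ belong
  to~$\vst V$;
\item[($P$)] for each object $T$, products of members of $\vst V$ over
  $T$ belong to~$\vst V$;
\item[($S$)] if $\varphi\in\vst V$ is a stamp over $U$ and
  $\psi\in\fC(T,U)$, then the stamp induced by $\varphi\circ\psi$
  belongs to~$\vst V$.
\end{itemize}
It is a \emph{$\fC$-variety of stamps} if, in addition, each of its
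members is a homomorphic image of a Priestley stamp belonging
to~$\vst V$.

For a $\fC$-variety of languages $\Cl V$, let $\Phi(\Cl V)$ be the
class of all homomorphic images of the stamps $\eta_{\Cl V(T)}$. For a
$\fC$-variety of stamps $\vst V$, let $\Psi(\vst V)(T)$ be the set of
languages in $T$ recognized by members of~$\vst V$. Varieties of
stamps are ordered by inclusion, and varieties of languages by
inclusion at every object.

We can now prove \cite[Theorem~5.11]{AK25}. When the only arrows of
$\fC$ are the identities, it reduces to \cite[Theorem~5.8]{AK25}.

\begin{Thm}[Almeida and Kl\'ima]
  \label{t:Eilenberg}
  The mappings $\Phi$ and $\Psi$ are order-preserving bijections,
  inverse to each other, between the $\fC$-varieties of languages and
  the $\fC$-varieties of stamps.
\end{Thm}

\begin{proof}
  Let $\Cl V$ be a $\fC$-variety of languages and write $\eta_T$ for
  $\eta_{\Cl V(T)}$. The members of $\Phi(\Cl V)$ over $T$ are the
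  stamps that factor through $\eta_T$, so ($H$) and ($P$) hold. For
  $\psi\in\fC(T,U)$, Proposition~\ref{p:syntactic} gives
  \[
    \Rec(\eta_U\circ\psi)=\{\psi^{-1}(L):L\in\Cl V(U)\}
    \subseteq\Cl V(T)=\Rec(\eta_T).
  \]
  By Proposition~\ref{p:factor}, $\eta_U\circ\psi$ factors through
  $\eta_T$. Hence so does $\varphi\circ\psi$ for every $\varphi$ that
  factors through $\eta_U$, which is ($S$). As the $\eta_T$ are
  Priestley stamps, $\Phi(\Cl V)$ is a $\fC$-variety. The stamp
  $\eta_T$ recognizes exactly the members of $\Cl V(T)$, and its
  homomorphic images recognize nothing more. Thus
  $\Psi(\Phi(\Cl V))=\Cl V$.

  Now let $\vst V$ be a $\fC$-variety of stamps and put
  $\Cl V=\Psi(\vst V)$. Given an object $T$, choose for each
  $L\in\Cl V(T)$ a member of $\vst V$ recognizing $L$, and let
  $\theta_T$ be their product. Then $\theta_T\in\vst V$, so
  $\Rec(\theta_T)=\Cl V(T)$. By Lemma~\ref{l:Rec}, this is an M-closed
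  lattice of admissible languages. For $\psi\in\fC(T,U)$ and
  $L\in\Cl V(U)$, the stamp induced by $\theta_U\circ\psi$ belongs to
  $\vst V$ and recognizes $\psi^{-1}(L)$. So $\Cl V$ is a
  $\fC$-variety of languages. By Proposition~\ref{p:factor},
  $\eta_{\Cl V(T)}$ factors through $\theta_T$, whence
  $\Phi(\Cl V)\subseteq\vst V$. By the same proposition, every
  Priestley stamp over $T$ in $\vst V$ factors through
  $\eta_{\Cl V(T)}$. Since every member of $\vst V$ is a homomorphic
  image of a Priestley stamp in $\vst V$, we obtain
  $\Phi(\Psi(\vst V))=\vst V$.

  Finally, $\Psi$ preserves order by definition, and $\Phi$ does so by
  Proposition~\ref{p:factor}.
\end{proof}

\begin{Remark}
  \label{r:comparison}
  In \cite{AK25}, admissibility, $\Phi$ and $\Psi$ are defined in
  terms of dual spaces. We check that the definitions agree. Stone
  duality is needed only for this translation.

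  A Boolean algebra $\Cl B$ of clopen subsets of $T$ is called
  \emph{$\Omega$-finite} there if its ultrafilter space $\Cl B^\star$
  can be made a topological algebra so that the canonical mapping
  $T\to\Cl B^\star$ is a homomorphism. A language is called admissible
  if it belongs to such a Boolean algebra. Now, for a stamp
  $\varphi:T\to S$, the preimages of the clopen subsets of $S$ form a
  Boolean algebra $\Cl B_\varphi$, and Stone duality identifies
  $\varphi$ with the canonical mapping $T\to\Cl B_\varphi^\star$. So
  the $\Omega$-finite Boolean algebras are exactly the
  $\Cl B_\varphi$. Replacing the order of $S$ by equality turns
  $\Rec(\varphi)$ into $\Cl B_\varphi$. Hence the two notions of
  admissibility coincide, and each $\Cl B_\varphi$ is M-closed.

  For a set $\Cl C$ of admissible languages, the \emph{syntactical
    stamp} of \cite{AK25} is the canonical mapping
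  $T\to\langle\Cl C\rangle^\star$. Here $\langle\Cl C\rangle$ is the
  least $\Omega$-finite Boolean algebra containing $\Cl C$, and
  $u\le v$ means that $v$ contains each member of
  $\Cl C_M=\{f^{-1}(L):f\in M(T),\ L\in\Cl C\}$ that $u$ contains. Let
  $\Cl L$ be the lattice generated by $\Cl C_M$. It is M-closed, and
  its members are recognized by any product of stamps recognizing
  those of~$\Cl C$. The clopen subsets of $\St(\Cl L)$ are the Boolean
  combinations of the sets $U_L$, so $\Cl B_{\eta_{\Cl L}}$ is
  generated by~$\Cl L$. It therefore lies in every M-closed Boolean
  algebra containing $\Cl C$, and so it equals $\langle\Cl C\rangle$.
  Under the resulting identification of $\St(\Cl L)$ with
  $\langle\Cl C\rangle^\star$, the equality $x_L=1$ means that $L$
  belongs to the ultrafilter~$x$. As $\Cl C_M$ generates $\Cl L$, the
  two orders agree. Thus $\eta_{\Cl L}$ is the syntactical stamp
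  of~$\Cl C$.

  The case $\Cl C=\Cl V(T)$ shows that our $\Phi$ is that
  of~\cite{AK25}. In the case $\Cl C=\{L\}$, Lemma~\ref{l:Rec} and
  Proposition~\ref{p:factor} show that $L$ is recognized by a member
  of $\vst V$ if and only if its syntactical stamp belongs
  to~$\vst V$. The latter condition is the one defining $\Psi$
  in~\cite{AK25}.
\end{Remark}

\section{On the Birkhoff-type theorem}
\label{sec:Birkhoff}

The set $\Cl A$ of all admissible languages in $T$ is an M-closed
lattice, being $\Rec(\varphi)$ for a suitable product~$\varphi$. Let
$\widehat T=\St(\Cl A)$. By Remark~\ref{r:comparison}, this is the
dual space of the largest $\Omega$-finite Boolean algebra. Let
$\varphi:T\to S$ be a continuous homomorphism into an ordered Stone
topological algebra. Proposition~\ref{p:factor}, applied with $S$
ordered by equality, gives a unique continuous homomorphism
$\widehat\varphi:\widehat T\to S$ such that
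$\widehat\varphi\circ\eta_{\Cl A}=\varphi$.

A \emph{pseudo-inequality} over an object $T$ of $\fC$ is a pair
$(u,v)$ of elements of~$\widehat T$. A stamp $\varphi$ over an object
$U$ \emph{satisfies} it if
$\widehat{\varphi\circ\psi}(u)\le\widehat{\varphi\circ\psi}(v)$ for
all $\psi\in\fC(T,U)$. According to \cite[Theorem~6.2]{AK25}, the
classes defined by pseudo-inequalities are the $\fC$-varieties of
stamps. The argument given there, which we follow, in fact proves the
next statement.

\begin{Thm}
  \label{t:Birkhoff}
  A class of stamps over objects of $\fC$ is defined by a class of
  pseudo-inequalities if and only if it is a $\fC$-prevariety. In
  particular, every $\fC$-variety of stamps is so defined.
\end{Thm}

\begin{proof}
  By uniqueness, the extension $\varphi\mapsto\widehat\varphi$
  commutes with composition with morphisms and is computed
  componentwise in products. So satisfaction is preserved by ($H$) and
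  ($P$). It is preserved by ($S$) because $\fC$ is closed under
  composition.

  Conversely, let $\vst V$ be a $\fC$-prevariety and let
  $\varphi:T\to S$ be a stamp satisfying all pseudo-inequalities valid
  in~$\vst V$. Whenever $\widehat\varphi(u)\not\le\widehat\varphi(v)$,
  the pair $(u,v)$ fails in $\vst V$, so ($S$) provides a stamp
  $\theta_{u,v}\in\vst V$ over $T$ with
  $\widehat{\theta_{u,v}}(u)\not\le\widehat{\theta_{u,v}}(v)$. For the
  product $\theta\in\vst V$ of these stamps,
  $\widehat\theta(u)\le\widehat\theta(v)$ implies
  $\widehat\varphi(u)\le\widehat\varphi(v)$. As $\widehat\theta$ is a
  closed onto homomorphism, it follows that
  $\widehat\varphi=\alpha\circ\widehat\theta$ for a morphism~$\alpha$.
  Hence $\varphi=\alpha\circ\theta$ belongs to~$\vst V$.
\end{proof}

\begin{Remark}
  \label{r:Stralka}
  A class defined by pseudo-inequalities need not be a $\fC$-variety,
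  as an ordered space due to Stralka \cite{Stralka} shows. Take the
  empty signature, and let $\fC$ consist of the ternary Cantor set
  $T\subseteq[0,1]$ and its identity mapping. Then $\widehat T$ may be
  identified with~$T$. Write $x\preccurlyeq y$ if $x=y$, or if $x<y$
  and no point of $T$ lies strictly between them. This is a partial
  order because distinct gaps of $T$ have no common endpoint. It is
  closed because the lengths of the gaps tend to zero.

  Suppose that a clopen upset $K\ne T$ contains~$0$. Let
  $y=\min(T\setminus K)$ and $x=\max(K\cap[0,y])$, for the usual order
  of the reals. Then $x\preccurlyeq y$, which is impossible since
  $x\in K$ and $y\notin K$. As $0\not\preccurlyeq1$, we conclude that
  $(T,\preccurlyeq)$ is not a Priestley algebra.

  Let $\vst V$ be defined by the pairs $(x,y)$ with $x\preccurlyeq y$.
  It contains the identity stamp $\varepsilon:T\to(T,\preccurlyeq)$.
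  If $\varepsilon=\alpha\circ\varphi$ for a stamp $\varphi:T\to S$ in
  $\vst V$ and a morphism $\alpha$, then $\varphi$ is a homeomorphism
  that preserves $\preccurlyeq$ and has order-preserving
  inverse~$\alpha$. So $S$ is isomorphic to $(T,\preccurlyeq)$, and
  $\varphi$ is not a Priestley stamp. Hence $\vst V$ is not a
  $\fC$-variety.
\end{Remark}

\begin{thebibliography}{99}

\bibitem{AMMU}
J.~Ad\'amek, S.~Milius, R.~Myers, and H.~Urbat,
\emph{Generalized Eilenberg theorem I: local varieties of languages},
FoSSaCS 2014; arXiv:1501.02834.

\bibitem{AK24}
J.~Almeida and O.~Kl\'ima,
\emph{Stone pseudovarieties},
Results Math. \textbf{79} (2024), doi:10.1007/s00025-024-02275-4.

\bibitem{AK25}
J.~Almeida and O.~Kl\'ima,
\emph{Eilenberg correspondence for Stone recognition},
arXiv:2507.00409, July 2025.

\bibitem{Eilenberg}
S.~Eilenberg,
\emph{Automata, languages, and machines}, Vol.~B,
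Academic Press, New York, 1976.

\bibitem{Gehrke}
M.~Gehrke,
\emph{Stone duality, topological algebra, and recognition},
J. Pure Appl. Algebra \textbf{220} (2016), 2711--2747.

\bibitem{GGP}
M.~Gehrke, S.~Grigorieff, and J.-\'E.~Pin,
\emph{Duality and equational theory of regular languages},
ICALP 2008, Part II, Lecture Notes in Comput. Sci. \textbf{5126},
246--257.

\bibitem{Numakura}
K.~Numakura,
\emph{Theorems on compact totally disconnected semigroups and
  lattices},
Proc. Amer. Math. Soc. \textbf{8} (1957), 623--626.

\bibitem{Pin}
J.-\'E.~Pin,
\emph{A variety theorem without complementation},
Russian Math. (Iz. VUZ) \textbf{39} (1995), 80--90.

\bibitem{PinStraubing}
J.-\'E.~Pin and H.~Straubing,
\emph{Some results on $\mathcal C$-varieties},
Theor. Inform. Appl. \textbf{39} (2005), 239--262.

\bibitem{Priestley}
H.~A.~Priestley,
\emph{Representation of distributive lattices by means of ordered
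  Stone spaces},
Bull. London Math. Soc. \textbf{2} (1970), 186--190.

\bibitem{Reiterman}
J.~Reiterman,
\emph{The Birkhoff theorem for finite algebras},
Algebra Universalis \textbf{14} (1982), 1--10.

\bibitem{Salamanca}
J.~Salamanca,
\emph{Unveiling Eilenberg-type correspondences: Birkhoff's theorem for
  (finite) algebras + duality},
arXiv:1702.02822, 2017.

\bibitem{SZ}
F.~M.~Schneider and J.~Zumbr\"agel,
\emph{Profinite algebras and affine boundedness},
Adv. Math. \textbf{305} (2017), 661--681; arXiv:1506.00212.

\bibitem{Steinberg}
B.~Steinberg,
\emph{Topological dynamics and recognition of languages},
arXiv:1306.1468, 2013.

\bibitem{Stralka}
A.~Stralka,
\emph{A partially ordered space which is not a Priestley space},
Semigroup Forum \textbf{20} (1980), 293--297.

\bibitem{Straubing}
H.~Straubing,
\emph{On logical descriptions of regular languages},
LATIN 2002, Lecture Notes in Comput. Sci. \textbf{2286}, 528--538.

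\end{thebibliography}

\end{document}
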